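\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\wh}{\widehat}
\renewcommand{\sec}{\mathbb{S}ec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\begin{document}
\title[Positivity, Bronowski's conjecture and canonical forms]{Positivity, Bronowski's conjecture and canonical forms on projective varieties}
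\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be any projective variety of dimension at least two, and let $d\geq 2$, $d\neq 3$. We prove that the $d$-th Veronese embedding of $Y$ is never generically identifiable, with the single exception of Hilbert's ternary quintic. For even $d$, and in every rank, we show that identifiability is equivalent to the absence of tangential weak defectiveness. We also prove Bronowski's conjecture, in every dimension and rank, for real varieties with an oval. The proofs use positivity and its algebraic counterpart, the anisotropy of quadratic forms. They require no information on the defectiveness or the singularities of the variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible non-degenerate variety $X\subset\p^N$ of dimension $n$ is \emph{$h$-identifiable} if a general point of its $h$-secant variety $\sec_h(X)$ is a combination of $h$ points of $X$ in exactly one way. If moreover $N+1=h(n+1)$, then $X$ is \emph{generically identifiable}. In classical language, the general point of $\p^N$ then has a canonical form.

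Two infinitesimal tests have been proposed for identifiability. The first goes back to J. Bronowski \cite{Bro33}. It uses the projection $\tau_{h-1}$ of $X$ from the span of $h-1$ general tangent spaces. A. Massarenti and M. Mella disproved Bronowski's original statement and amended it as follows.

\begin{Conjecture}[\cite{MM24}]\label{conj}
A variety with non-degenerate Gauss map is $h$-identifiable if and only if $\tau_{h-1}$ is birational onto its image.
\end{Conjecture}

Identifiability does force $\tau_{h-1}$ to be birational \cite[Corollary 4.5]{CR06}. For $N+1=h(n+1)$ the converse was established for curves \cite{CK22}, for smooth surfaces \cite{CR06}, and for linearly normal smooth threefolds with $h=2$ \cite{CMR04}. At the other end, \cite{MM24} shows that a variety with non-degenerate Gauss map is $h$-identifiable whenever $\sec_{h+1}(X)$ has dimension $(h+1)(n+1)-1$. What remains is the largest rank in which general tangent spaces are independent, and this is where canonical forms live.

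The second test is due to L. Chiantini, C. Ciliberto and G. Ottaviani \cite{CC10,CO12}. One calls $X$ \emph{$h$-tangentially weakly defective} if the span of the tangent spaces at $h$ general points is tangent to $X$ along a positive dimensional locus through these points. A variety without this property is $h$-identifiable. The converse fails, even for Segre varieties and Grassmannians \cite{COV14,BV18}.

Canonical forms are expected to be rare, but it is hard to rule them out. For the Veronese varieties $V^n_d$ this was achieved by Mella \cite{Me06} and by F. Galuppi and Mella \cite{GM19}: for $n,d\geq 2$ the only generically identifiable ones are Sylvester's $V^3_3$ and Hilbert's $V^2_5$. A. Casarotti and Mella \cite{CM22} extended the method of \cite{Me06} to smooth varieties satisfying a Noether--Fano inequality, and applied it to Segre--Veronese varieties with $d_i>n_i+1$ for all $i$. Our first result replaces $\p^n$ with an arbitrary variety. No relation between degree and dimension is needed.

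\begin{thm}\label{mainA}
Let $Y$ be an irreducible projective variety of dimension $n\geq 2$, and let $d\geq 2$, $d\neq 3$. The Veronese embedding $\nu_d(Y)$ is generically identifiable in its span if and only if $Y$ is a plane and $d=5$.

More generally, assume that $X\subset\p^N$ is mapped onto $V^n_d$ by the projection from a linear space disjoint from $X$. Then $X$ is generically identifiable if and only if $(n,d)=(2,5)$ and $X=V^2_5$.
\end{thm}

In even degree we obtain a criterion valid in all ranks. Call $X$ \emph{even} if there are linear forms without common zeros on $X$ whose ratios are non-zero squares in $\C(X)$. For instance, $\nu_2(Y)$ is even for every $Y$.

\begin{thm}\label{mainB}
An even variety is $h$-identifiable if and only if it is not $h$-tangentially weakly defective. In particular, it is never generically identifiable.
\end{thm}

So for even varieties the infinitesimal test of \cite{CO12,COV14} decides identifiability. Theorem \ref{mainB} is the algebraic form of a positivity argument, which over the real numbers gives more. An \emph{oval} of a variety $X\subset\p^N$ defined over $\R$ is a connected component of $X(\R)$ that contains a smooth point and misses some real hyperplane. Thus the projective closure of a real affine variety has an oval as soon as the latter has a compact component of full dimension that is isolated from the real points at infinity.

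\begin{thm}\label{mainC}
Conjecture \ref{conj} holds for every variety with an oval. More precisely, for such a variety $X$ and any $h\geq1$ the following are equivalent:
\begin{itemize}
\item[-] $X$ is $h$-identifiable;
\item[-] $\tau_{h-1}$ is birational onto its image;
\item[-] $X$ is not $h$-tangentially weakly defective.
\end{itemize}
\end{thm}

This covers all Segre--Veronese varieties of even degrees, tensors of format $(a_1,a_1,\dots,a_s,a_s)$, skew-symmetric tensors of even order in even dimension, and varieties of even powers of forms.

Theorem \ref{mainA} does not treat cubic embeddings or Segre varieties, and we do not classify their canonical forms. For arbitrary smooth varieties we prove a conditional result, in the spirit of the reductions to defectiveness in \cite{CM23,MM24}. Its hypothesis is a rank condition on a single matrix.

\begin{thm}\label{mainD}
Let $X\subset\p^{h(n+1)-1}$ be smooth of dimension $n\geq2$, with hyperplane class $L$, and let $h\geq 3$. Assume that the join of $\sec_{h-2}(X)$ with the tangential variety of $X$ is a hypersurface, as expected. If $\tau_{h-1}$ is birational, then there is an effective divisor $R\neq0$ such that
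$$|K_X+(n+1)L-(h-1)R|\neq\emptyset.$$
\end{thm}

For a Segre variety the conclusion gives $h\leq n$.

The methods of \cite{Me06,GM19,CM22} analyse the singularities and base locus of the linear system defining $\tau_{h-1}$. We look instead at decompositions in which no cancellation can occur, so that their summands cannot escape to infinity. The tools come from the study of rationality questions: Stiefel--Whitney classes of trace forms \cite{Se03}, unramified classes that vanish where a quadratic form becomes isotropic \cite{CTO89}, and chains of rational curves over non-closed fields \cite{CTS77}.

\subsection*{Organization of the paper}
Varieties are complex, irreducible, non-degenerate and of positive dimension, unless we say otherwise. Section \ref{sec2} describes contact loci and proves Theorem \ref{mainC}. Section \ref{sec3} proves Theorem \ref{mainB}. In Section \ref{sec4} we localize the argument at the nodes of a hyperplane section and obtain Theorem \ref{mainA}. Section \ref{sec5} contains the applications and the proof of Theorem \ref{mainD}.

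\section{Bronowski's conjecture for varieties with an oval}\label{sec2}

\begin{Notation}
Write $\p^N=\p(V)$. We denote by $\wh X\subset V$ the affine cone over $X$, and by $\wh T_xX\subset V$ its tangent space along a smooth point $x$. Let $\Phi:\wh X^h\to V$ be the sum map and set $\wh X^{(h)}=\wh X^h/S_h$. Then $X$ is $h$-identifiable exactly when $\Phi$ induces a birational map from $\wh X^{(h)}$ onto the cone over $\sec_h(X)$.

For general $x_1,\dots,x_h\in X$ set $T=\sum_i\wh T_{x_i}X$, and let
$$C=\{y\in X_{\rm sm}\mid \wh T_yX\subset T\}$$
be the contact locus, with its reduced structure. By symmetry $\gamma=\dim_{x_i}C$ does not depend on $i$. The variety $X$ is $h$-tangentially weakly defective when $\gamma>0$.
\end{Notation}

We will use the following two implications, which hold for every variety; see \cite[Proposition 2.4]{CO12}, \cite{CM23} and \cite[Corollary 4.5]{CR06}:
\begin{equation}\label{known}
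\gamma=0\ \Longrightarrow\ X\text{ is $h$-identifiable}\ \Longrightarrow\ \tau_{h-1}\text{ is birational onto its image}.
\end{equation}
If $\tau_{h-1}$ is generically finite, then $\wh T_{x_h}X$ meets $\sum_{i<h}\wh T_{x_i}X$ trivially. By symmetry the sum defining $T$ is then direct. The first part of the next lemma is a form of \cite[Proposition 3.9]{CC10}.

\begin{Lemma}\label{contact}
Assume that the sum defining $T$ is direct.
\begin{itemize}
\item[(a)] The locus $C$ is smooth at each $x_i$. Let $\Gamma_i$ be the closure of its component through $x_i$. Then $\Phi$ restricts to a dominant, generically finite map from $\prod_i\wh\Gamma_i$ to a linear subspace $\Pi\subset V$ of dimension $h(\gamma+1)$.
\item[(b)] If $X$ is $h$-identifiable, then the image of $\prod_i\wh\Gamma_i$ in $\wh X^{(h)}$ maps birationally to $\Pi$.
\item[(c)] If $\tau_{h-1}$ is birational onto its image, then for every $j$ and general $y_i\in\Gamma_i$, $i\neq j$, the linear projection
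$$\wh\Gamma_j\longrightarrow \Pi\Big/\sum_{i\neq j}\wh T_{y_i}\Gamma_i$$
is birational.
\end{itemize}
\end{Lemma}

The $\Gamma_i$ need not be distinct. When $T=V$ they all coincide with $X$.

\begin{proof}
Let $g$ be the Gauss map of the cone over $\sec_h(X)$. Its general fiber is dense in a linear space \cite[Chapter I]{Za93}. Let $U\subset\wh X^h$ be the open set of smooth points with independent tangent spaces. By Terracini's lemma, $g\circ\Phi$ is given on $U$ by $(y_i)\mapsto\sum_i\wh T_{y_i}X$. Its fiber through a general point $x$ lying over $(x_1,\dots,x_h)$ is therefore $U\cap\wh C^h$. This fiber is smooth at $x$ by generic smoothness. Since $\Phi$ is \'etale onto its image at $x$, we get (a).

As $x$ is general, $\prod_i\wh\Gamma_i$ meets any dense open subset of $\wh X^h$ fixed in advance. This gives (b). It also shows that in (c) the projection of $\wh\Gamma_j$ modulo $\sum_{i\neq j}\wh T_{y_i}X$ is generically injective. The same is then true modulo the smaller space $\sum_{i\neq j}\wh T_{y_i}\Gamma_i$, and source and target both have dimension $\gamma+1$.
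\end{proof}

Choose resolutions $Z_i\to\Gamma_i$, and let $\wh Z_i$ be the total space of the pull-back of $\mathcal O(-1)$. The sum map gives a generically finite morphism of smooth varieties
$$\varphi:\wh Z_1\times\dots\times\wh Z_h\longrightarrow\Pi.$$

\begin{Lemma}\label{critical}
If $\tau_{h-1}$ is birational onto its image, then the critical values of $\varphi$ have codimension at least two in $\Pi$.
\end{Lemma}
\begin{proof}
Suppose that a component $D$ of the critical divisor is not contracted. Let $z=(z_i)$ be a general point of $D$ and $r$ a reduced local equation of $D$. Then $\ker d\varphi_z$ is spanned by a single vector $v=(v_i)$, and $dr(v)\neq0$. So the partial differential $d_jr(v_j)$ is non-zero for some $j$. In particular $D$ dominates $\prod_{i\neq j}\wh Z_i$, and the points $z_i$, $i\neq j$, are general.

Fix these points. By Lemma \ref{contact}(c) the projection
$$\theta:\wh Z_j\longrightarrow\Pi\Big/\sum_{i\neq j}\wh T_{z_i}\Gamma_i$$
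is a birational morphism. The kernel of $d\theta$ is the isomorphic image of $\ker d\varphi$ under the $j$-th projection. Hence the slice of $D$ in $\wh Z_j$ is critical for $\theta$. At $z_j$ this kernel is spanned by $v_j$, which is transverse to the slice. So $\theta$ has a critical divisor that is not contracted. This is impossible for a birational morphism of smooth varieties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
In view of (\ref{known}), we assume that $\tau_{h-1}$ is birational onto its image and that $\gamma>0$, and we look for a contradiction.

Let $O$ be an oval and $\ell$ a real linear form with no zero on $O$. We view $O$ as a compact subset of the affine hyperplane $\{\ell=1\}$. Since $O$ is Zariski dense in $X$, we may take the general points $x_i$ in $O$. Then the $\Gamma_i$ and $\Pi$ are defined over $\R$. Choose the resolutions $Z_i$ over $\R$, isomorphic to $\Gamma_i$ over its smooth locus. The inverse image $O_i\subset Z_i(\R)$ of $O$ is non-empty, open and closed, so it is a compact manifold of dimension $\gamma$. Consider
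$$\varphi_+:\prod_{i=1}^h(O_i\times\R_{\geq0})\longrightarrow\Pi(\R),\qquad (y_i,\lambda_i)_i\longmapsto\sum_i\lambda_iy_i.$$
We have $\ell\circ\varphi_+=\sum_i\lambda_i$. Hence $\varphi_+$ is proper and its image $S$ is closed. Moreover $S$ has interior points, because $\varphi$ is generically \'etale.

Let $B\subset\Pi$ be the Zariski closure of the set of critical values of $\varphi$. By Lemma \ref{critical} the set $\Omega=\Pi(\R)\setminus B$ is connected and dense in $\Pi(\R)$. Since $\gamma>0$, every point with some $\lambda_i=0$ is critical for $\varphi$. So at any point over $\Omega$ all the $\lambda_i$ are positive and $\varphi_+$ is a local diffeomorphism. Thus $S\cap\Omega$ is non-empty, open and closed in $\Omega$, and therefore $S=\Pi(\R)$. But $\ell\geq0$ on $S$, and $\ell$ is a non-zero linear form on $\Pi$.
\end{proof}

\section{Identifiability of even varieties}\label{sec3}

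A complex variety may have no real model. We replace the positivity of the coefficients $\lambda_1,\dots,\lambda_h$ with the non-vanishing of a Galois cohomology class.

For a field $F\supset\C$ write $H^h(F)=H^h(F,\Z/2\Z)$. We need the following facts from \cite{Se03}.
\begin{itemize}
\item[-] If $q\cong\langle\lambda_1,\dots,\lambda_h\rangle$ is a non-degenerate quadratic form over $F$, the top Stiefel--Whitney class $w_h(q)=(\lambda_1)\cup\dots\cup(\lambda_h)\in H^h(F)$ does not depend on the diagonalization \cite[\S17]{Se03}. It vanishes if $q$ contains a hyperbolic plane, since $(1)=0$.
\item[-] A discrete valuation $v$ of $F$, trivial on $\C$ and with residue field $\kappa$, defines a residue map $\partial_v:H^h(F)\to H^{h-1}(\kappa)$. This map factors through the completion $F_v$ and kills products of classes of units. For a uniformizer $t$ and units $u_i$ it sends $(t)\cup(u_2)\cup\dots\cup(u_h)$ to $(\bar u_2)\cup\dots\cup(\bar u_h)$ \cite[\S7]{Se03}.
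\item[-] A class in $H^h(\C(t_1,\dots,t_m))$ with zero residue along every prime divisor of $\A^m$ comes from $H^h(\C)$ \cite[\S10]{Se03}. For $h\geq1$ it is therefore zero.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mainB}]
By (\ref{known}) we may assume that $X$ is $h$-identifiable with $\gamma>0$, and look for a contradiction. Let $\ell_1,\dots,\ell_m$ be linear forms as in the definition of an even variety. We may assume that they do not vanish at the $x_i$, and that the square roots of their ratios are regular there.

With the notation of Lemma \ref{contact}, set $F=\C(\Pi)$ and $M=\C(\prod_i\wh\Gamma_i)$. Let $p\in\Pi(F)$ and $y_i\in\wh\Gamma_i(M)$ be the tautological points, so that $p=\sum_iy_i$. By Lemma \ref{contact}(b) the set $\{y_1,\dots,y_h\}$ is defined over $F$. It corresponds to an \'etale $F$-algebra $E$ of degree $h$ and a point $y\in\wh X(E)$ with $\Tr_{E/F}(y)=p$. Consider the quadratic form
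$$q(a)=\Tr_{E/F}\big(\ell_j(y)\,a^2\big),\qquad a\in E.$$
The ratios of the $\ell_j(y)$ are squares in $E^*$, so the isometry class of $q$ does not depend on $j$. Set $w=w_h(q)\in H^h(F)$.

Over $M$ the form $q$ becomes $\langle\ell_1(y_1),\dots,\ell_1(y_h)\rangle$. These $h$ entries are independent variables generating $M$ over $\C(\prod_i\Gamma_i)$. Taking their residues one after the other shows that $w\neq0$. To get a contradiction it is enough to prove that $\partial_vw=0$ for the valuation $v$ of every prime divisor of $\Pi$. Embed $M$ in an algebraic closure of $F_v$. There are two cases.

\smallskip
\emph{Some $y_i$ is not integral.} The map $(\ell_1,\dots,\ell_m):\wh X\to\A^m$ is finite, because the $\ell_j$ have no common zero on $X$. So for some $j$ the element $\lambda=\ell_j(y)$ has negative valuation in some field factor $E'$ of $E\otimes F_v$. Use this $j$ to define $q$. Let $b\in E\otimes F_v$ be $\lambda^{-1}$ on $E'$ and zero on the other factors, and let $\beta$ be the bilinear form of $q$. Then
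$$q(1)=\ell_j(p),\qquad q(b)=\Tr_{E'/F_v}(\lambda^{-1}),\qquad\beta(1,b)=[E':F_v].$$
The first element is integral, the second has positive valuation, and the third is a non-zero constant. By Hensel's lemma $\beta(1,b)^2-q(1)q(b)$ is a non-zero square in $F_v$. Hence $1$ and $b$ span a hyperbolic plane, and $w$ vanishes over $F_v$.

\smallskip
\emph{All the $y_i$ are integral.} Their reductions $\bar y_i\in\wh\Gamma_i$ add up to the generic point of the divisor, whose field has transcendence degree
$$h(\gamma+1)-1>(h-1)(\gamma+1).$$
Here we use $\gamma>0$. It follows that no $\bar y_i$ is zero and that no two of them are equal. The inertia group therefore fixes each $y_i$, and $E\otimes F_v$ is unramified over $F_v$. On each field factor some $\ell_j(y)$ is a unit, so the restriction of $q$ to that factor is isometric to a unimodular form. Hence $q$ has a diagonalization over $F_v$ whose entries are units, and $\partial_vw=0$.

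\smallskip
This proves the equivalence. If $X$ were generically identifiable we would have $T=V$ and $\gamma=n>0$, which gives the last assertion.
\end{proof}

\section{Canonical forms on Veronese embeddings}\label{sec4}

In odd degree no linear form is positive everywhere. It turns out to be enough to have one that is positive near $h$ suitable points.

\begin{Definition}
Let $K\supset\C$ be a field and $H\in V^*\otimes K$. A smooth point $x\in X(K)$ is an \emph{anisotropic node} of $H$ if the restriction of $H$ to $X$ vanishes to order two at $x$, and its quadratic part, a form in $n$ variables, has no non-trivial zero over $K$.
\end{Definition}

We will use Springer's theorem \cite[Chapter VI]{Lam05} in the following form. If $q$ and $q'$ are anisotropic over $K$, then $q\perp tq'$ is anisotropic over $K((t))$, and hence over $K(t)$.

\begin{Proposition}\label{nodes}
Let $\dim V=h(n+1)$. Assume that, over some field $K\supset\C$, a linear form $H$ has $h$ linearly independent anisotropic nodes on $X$. Then $X$ is not $h$-identifiable.
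\end{Proposition}

The nodes may be in very special position, and nothing is assumed on the span of the tangent spaces at these points.

\begin{proof}
Let $x_1,\dots,x_h$ be the nodes and set $k=K(\lambda_1,\dots,\lambda_h)$. Choose local coordinates $u_i=(u_{i1},\dots,u_{in})$ at $x_i$ and a local section $\xi_i(u_i)$ of the punctured cone, both defined over $K$. Let $z=(\lambda_i\xi_i(0))_i\in\wh X^h(k)$ and $p=\Phi(z)$. Near $z$, in the coordinates $(\mu_i\xi_i(u_i))_i$, we have
$$H\circ\Phi=\sum_i\mu_i\big(q_i(u_i)+\text{terms of higher order in }u_i\big).$$
The form $Q=\lambda_1q_1\perp\dots\perp\lambda_hq_h$ is anisotropic over $k$. We draw two consequences for arcs $\Spec k[[t]]\to\wh X^h$ centered at $z$.
\begin{itemize}
\item[(i)] Along any such arc, $H\circ\Phi$ is divisible by $t^2$.
\item[(ii)] Any such arc contained in $\Phi^{-1}(p)$ is constant.
\end{itemize}
The first is clear. For the second, suppose that $u=(u_i)$ has leading term $at^m$ with $a\neq0$. Then $H\circ\Phi$ has leading term $Q(a)t^{2m}\neq0$, whereas $H(p)=0$. So $u=0$, and the $\mu_i$ are constant because the $x_i$ are independent. The quotient $\wh X^h\to\wh X^{(h)}$ is \'etale at $z$, so (i) and (ii) also hold for arcs in $\wh X^{(h)}$ centered at the image $[z]$ of $z$.

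Assume that $X$ is $h$-identifiable. Let $\psi:V\dashrightarrow\overline Z$ be the inverse of the sum map, with values in a projective compactification $\overline Z$ of $\wh X^{(h)}$. Choose two $k$-arcs $c_0,c_1$ in $V$ centered at $p$, whose generic points lie in the locus where $\psi$ is an isomorphism, as follows. For $c_0$ take the image of a general arc centered at $z$. For $c_1$ take $p+tp'$ with $p'\in V(k)$ general, so that $H(p')\neq0$. Then $\psi\circ c_0$ is centered at $[z]$, while by (i) the arc $\psi\circ c_1$ is not.

Consider the map $c=(1-s)c_0+sc_1$ from the regular surface $\Spec k[[t]][s]$ to $V$. The rational map $\psi\circ c$ becomes a morphism $\widetilde\psi$ after finitely many blow-ups of closed points over $t=0$. The strict transforms of the sections $s=0$ and $s=1$ meet the special fiber in $k$-points $e_0,e_1$, and
$$\widetilde\psi(e_0)=[z]\neq\widetilde\psi(e_1).$$
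Any two $k$-points of the special fiber are joined by a chain of curves isomorphic to $\A^1_k$ or $\p^1_k$, with consecutive curves meeting at $k$-points. Indeed, this is true before blowing up. It is preserved by each blow-up, since an exceptional curve has a $k$-point only if its center is a $k$-point, and it is then a $\p^1_k$.

The map $c$ is constant, equal to $p$, on the special fiber. So by (ii), a curve of the chain with a $k$-point mapping to $[z]$ is contracted to $[z]$. Moving along the chain we get $\widetilde\psi(e_1)=[z]$, a contradiction.
\end{proof}

We now produce nodes, first on $\p^n$ and then on its finite covers.

\begin{Notation}
Let $P_m$ be the space of polynomials of degree at most $m$ in $u_1,\dots,u_n$. For a finite set $\Sigma\subset\A^n$, let $r_m(\Sigma)$ be the rank of the evaluation of $P_m$ on $\Sigma$. Until the end of the section $d=2e+1\geq5$, $n\geq2$ and $N_0=\binom{n+d}{n}$, except where $d$ is stated to be even.
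\end{Notation}

\begin{Lemma}\label{plane}
Over a suitable field $K_1\supset\C$ there is a polynomial $G_1(u_1,u_2)$ of degree $d$ with $\binom{d-1}{2}$ anisotropic nodes, and these nodes lie on no curve of degree $d-3$.
\end{Lemma}
\begin{proof}
Consider the maps $\p^1\to\p^2$ of degree $d$. The image of a general one has exactly $\binom{d-1}2$ nodes, all in $\A^2$. They lie on no curve of degree $d-3$, as such an adjoint curve would give a non-zero regular differential on $\p^1$. The monodromy of this family is transitive on the nodes, because the variety of maps together with two distinct points having the same image is irreducible.

By the usual count of parameters, a general map among those ramified at a given point has an image with one ordinary cusp and otherwise only nodes. In suitable coordinates it is $t\mapsto(t^2+\cdots,t^3+\cdots)$, and we deform it to $(t^2+\cdots,t^3-\eta t+\cdots)$. For small $\eta\neq0$ the cusp becomes a node with branches at $t=\pm\sqrt\eta+\cdots$. A small loop around $\eta=0$ fixes all the nodes and exchanges these two branches. By transitivity, the branches of any given node are exchanged by some monodromy element fixing all the nodes.

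Let $K_1$ be the field obtained from the function field of the family by adjoining the coordinates of the nodes. The two tangents at each node are conjugate over $K_1$, which means that the node is anisotropic.
\end{proof}

\begin{Lemma}\label{count}
Over a suitable field $K_0\supset\C$ there is a polynomial $G\in P_d\otimes K_0$ with a set $\Sigma$ of anisotropic nodes spanning $\p^n$, such that:
\begin{itemize}
\item[(a)] $(n+1)r_d(\Sigma)\geq N_0$, unless $d=5$ and $n\leq4$;
\item[(b)] $r_4(\Sigma)=r_5(\Sigma)=3\cdot2^{n-1}$, if $d=5$ and $n\leq4$.
\end{itemize}
\end{Lemma}
\begin{proof}
Set $K_0=K_1(c_3,\dots,c_n)$ with the $c_j$ independent variables, and
$$G=G_1(u_1,u_2)+\sum_{j=3}^nc_j\prod_{i=0}^{e-1}(u_j-i)^2.$$
Let $\Sigma$ be the product of the set of nodes of $G_1$ with $\{0,\dots,e-1\}^{n-2}$. By Springer's theorem its points are anisotropic nodes of $G$. By Lemma \ref{plane} the monomials $u^\alpha$ with
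$$\alpha_1+\alpha_2\leq d-3,\qquad\alpha_j\leq e-1\quad(j\geq3)$$
form a basis of the functions on $\Sigma$. So $r_m(\Sigma)$ is at least the number $b_m$ of these monomials having degree at most $m$. This gives (b), and shows that $\Sigma$ spans $\p^n$.

The basis contains every monomial with all exponents less than $e$. Hence $b_d\geq N_0-n\binom{n+e+1}{n}$, and (a) holds as soon as
$$\frac1{n+1}\prod_{i=1}^n\frac{2e+1+i}{e+1+i}\geq1.$$
For $n,e\geq2$ the left hand side is non-decreasing in both variables. The inequality holds for $(n,e)=(11,2),(5,3),(4,4),(3,5)$. For $n=2$ we have $b_d=\binom{d-1}2\geq N_0/3$ whenever $d\geq7$. The remaining cases are the following.
$$\begin{array}{c|ccccccc}
(n,d)&(3,7)&(3,9)&(4,7)&(5,5)&(6,5)&(7,5)&(8,5),(9,5),(10,5)\\ \hline
b_d&45&112&130&48&93&172&\geq303\\
N_0/(n+1)&30&55&66&42&66&99&\leq273
\end{array}$$
\end{proof}

A general projective transformation $g$ preserves the numbers $r_m(\Sigma)$, and $g\Sigma$ is again a set of anisotropic nodes of a polynomial of degree at most $d$. The next lemma is a standard averaging argument.

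\begin{Lemma}\label{average}
Let $W_0\subset P_m^{\oplus s}$ be a subspace of dimension $f$. For general $g$ the evaluation of $W_0$ on $g\Sigma$ has rank at least
$$\max\left\{\frac{r_m(\Sigma)}{\dim P_m}\,f,\ \min\{f,n+1\}\right\}.$$
\end{Lemma}
\begin{proof}
The data involve finitely many scalars, so we may embed the field they generate in $\C$. Identify $P_m$ with the forms of degree $m$, an irreducible unitary representation of $U(n+1)$. For $g\in U(n+1)$ let $\pi_g$ be the orthogonal projector whose kernel consists of the forms vanishing on $g\Sigma$. By Schur's lemma the average of $\pi_g$ is the scalar $r_m(\Sigma)/\dim P_m$. The compression of $\pi_g^{\oplus s}$ to $W_0$ has eigenvalues in $[0,1]$, and its rank is that of the evaluation. So this rank is at least the trace, whose average is the first bound. Semicontinuity extends the bound to general $g$.

For the second bound, note that $g\Sigma$ contains $n+1$ general points. Each of them imposes a new condition on any non-zero subspace of $P_m^{\oplus s}$.
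\end{proof}

Now let $X$ be as in Theorem \ref{mainA}. The projection gives a finite morphism $\pi:X\to\p^n$ with $\mathcal O_X(1)=\pi^*\mathcal O(d)$, and an inclusion $P_d\subset V^*$. Set $\delta=\deg\pi$ and $f=\dim V-N_0$.

\begin{Lemma}\label{lift}
Over some field $K\supset\C$ there is a linear form whose anisotropic nodes on $X$ span a subspace of $V\otimes K$ of dimension at least
$$r_d(\Sigma)+\max\left\{\frac{r_d(\Sigma)}{\dim P_d}\,f,\ \frac{r_{d-1}(\Sigma)}{\dim P_{d-1}}\,f,\ \min\{f,n+1\}\right\}.$$
\end{Lemma}
\begin{proof}
Choose coordinates so that $\pi$ is \'etale over the origin of the chart $u_0=1$. Let $\sigma_1,\dots,\sigma_\delta:\Spec\C[[u]]\to X$ be its formal inverses. For $s\in V^*$ write $s_a=\sigma_a^*(s/u_0^d)\in\C[[u]]$.

We claim that if all the $s_a$ have order at least $d$, then $s\in P_d$. The characteristic polynomial of $s/u_0^d$ over $\C(u)$ is
$$\prod_a(Y-s_a)=Y^\delta+\sum_{j=1}^\delta A_jY^{\delta-j}.$$
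Since $\pi$ is finite and $s$ is a section of $\pi^*\mathcal O(d)$, each $A_j$ is a polynomial of degree at most $jd$. It has order at least $jd$ at the origin, so it is homogeneous of degree $jd$. Therefore $t^{-d}s_1(tu)$ is one of the finitely many roots for every $t\in\C^*$, which forces $s_1$ to be homogeneous of degree $d$. As $X$ is irreducible, $s$ is the pull-back of this form. The claim follows.

We have $V^*=P_d\oplus W$, where $W$ consists of the $s$ such that $s_1$ has order greater than $d$. By the claim, for $0\neq s\in W$ the vector $(s_1,\dots,s_\delta)$ has order at most $d-1$. So the lowest degree terms of these vectors span a subspace
$$W_0\subset0\oplus P_{d-1}^{\oplus(\delta-1)},\qquad\dim W_0=\dim W=f.$$
Choose a basis of $V^*$ consisting of the monomials of $P_d$ and of elements of $W$ whose lowest degree terms form a basis of $W_0$.

Replace $\Sigma$ and $G$ by a general projective transform, and set $K=K_0((\epsilon))$. The points $\sigma_a(\epsilon z)\in X(K)$, for $1\leq a\leq\delta$ and $z\in\Sigma$, are anisotropic nodes of $H=G(u/\epsilon)$. Evaluate our basis at these points, and divide each row by $\epsilon$ to the order of the corresponding basis element. Modulo $\epsilon$ we obtain the evaluation on $\Sigma$ of $P_d\oplus W_0$, with $P_d$ embedded diagonally in $P_d^{\oplus\delta}$. The elements of $W_0$ have first component zero, so this matrix is block triangular. Its rank is at least $r_d(\Sigma)$ plus the rank of the evaluation of $W_0$. To conclude, apply Lemma \ref{average} with $m=d$ and with $m=d-1$.
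\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
A finite linear projection $Y\to\p^n$ induces a projection of $\nu_d(Y)$ onto $V^n_d$ from a disjoint center, of degree $\deg Y$. So it is enough to prove the second assertion. The variety $V^2_5$ is generically identifiable by Hilbert's theorem; see \cite{GM19}.

If $d$ is even, the linear forms $u_0^d,\dots,u_n^d$ show that $X$ is even, and Theorem \ref{mainB} applies. Let $d\geq5$ be odd, and assume that $\dim V=N_0+f=h(n+1)$. By Proposition \ref{nodes}, $X$ is not $h$-identifiable whenever the bound of Lemma \ref{lift}, rounded up, is at least $h$. In case (a) of Lemma \ref{count} the bound is at least
$$\frac{r_d(\Sigma)}{N_0}(N_0+f)\geq\frac{\dim V}{n+1}=h.$$

We are left with $d=5$ and $n\leq4$. Set $j=h-3\cdot2^{n-1}$. We need the maximum in Lemma \ref{lift} to exceed $j-1$. Assume first that $f>0$.
\begin{itemize}
\item[-] If $n=2$, then $f=3(j-1)$, and $\frac{6}{15}f>j-1$.
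\item[-] If $n=3$, then $f=4(j-2)$. For $j\geq5$ we have $\frac{12}{35}f>j-1$. For $j=3,4$ we have $\min\{f,4\}=4\geq j$.
\item[-] If $n=4$, then $f=5j-6$ with $j\geq2$, and $\frac{24}{70}f>j-1$.
\end{itemize}
Finally, if $f=0$ then $X=V^n_5$, and $n\neq4$ because $5$ does not divide $126$. The variety $V^3_5$ is not generically identifiable \cite{Me06}, \cite[Theorem 1]{GM19}. Only $V^2_5$ remains.
\end{proof}

\begin{Remark}
The construction cannot work for $d=3$. A cubic hypersurface of $\p^n$, $n\geq2$, contains the line joining any two of its rational nodes, and this line gives an isotropic direction at both.
\end{Remark}

\section{Applications to toric varieties and tensors}\label{sec5}

\subsection{Toric and Segre--Veronese varieties}
For a lattice polytope $P$ of dimension $n$, let $X_P$ be the projective toric variety parametrized by the monomials whose exponents are the lattice points of $P$.

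\begin{Corollary}\label{toric}
Let $n\geq2$ and $d\geq2$.
\begin{itemize}
\item[(a)] If $d\neq3$, then $X_{dP}$ is generically identifiable only when it is $V^2_5$. In particular, this holds for every Segre--Veronese variety whose degrees have greatest common divisor different from $1$ and $3$.
\item[(b)] The three conditions of Theorem \ref{mainC} are equivalent for $X_{2P}$, for every $h$. In particular, Conjecture \ref{conj} holds for all Segre--Veronese varieties of even degrees.
\end{itemize}
\end{Corollary}
\begin{proof}
The coordinates $x_{dv}$, with $v$ a vertex of $P$, have no common zero on $X_{dP}$. So $X_{dP}$ projects onto $\nu_d(X_P)$ from a disjoint center, and (a) follows from Theorem \ref{mainA}. On $X_{2P}$ we have $x_{2v}x_{2w}=x_{v+w}^2$. Hence $\sum_vx_{2v}$ has no real zero on $X_{2P}$, and this variety has an oval.
\end{proof}

\subsection{Tensors, Grassmannians and powers of forms}
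The real structure in Theorem \ref{mainC} need not be the standard one. This lets us reach varieties that are covered by lines.

\begin{Corollary}\label{tensors}
The three conditions of Theorem \ref{mainC} are equivalent, for every $h$, for each of the following varieties. None of them is generically identifiable.
\begin{itemize}
\item[(a)] The Segre product $Y\times\overline Y$ of any variety with its complex conjugate. This includes the Segre varieties of format $(a_1,a_1,\dots,a_s,a_s)$.
\item[(b)] The Grassmannian of $2k$-dimensional subspaces of $\C^{2m}$, $0<k<m$, in its Pl\"ucker embedding.
\item[(c)] The variety $\nu_2(Y)$, for any real $Y$ with a smooth real point. This includes the Spinor varieties in their Pl\"ucker embedding.
\item[(d)] The variety of $d$-th powers of forms of a given positive degree in at least two variables, for $d$ even.
\end{itemize}
\end{Corollary}
\begin{proof}
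In each case we give a real structure with smooth real points, and a real linear form vanishing at no real point.

In (a) take the real structure whose fixed vectors are the Hermitian matrices. The real points are the matrices $y\otimes\bar y$, and the linear form is the trace.

In (b) let $J$ be the standard quaternionic structure on $\C^{2m}$, with associated complex symplectic form $\omega$. Then $\bigwedge^{2k}J$ is a real structure, and the real points are the $J$-invariant subspaces. The form $\omega$ is non-degenerate on each of them, so we take $\omega^k$.

In (c) take the sum of the squares of the coordinates of $Y$. In (d) take integration over the real unit sphere.

The last assertion holds because $\gamma=n>0$ when $\sec_h(X)=\p^N$.
\end{proof}

\subsection{Arbitrary smooth varieties}
We end with Theorem \ref{mainD}. Its proof counts the divisors contracted by $\tau_{h-1}$.

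\begin{proof}[Proof of Theorem \ref{mainD}]
Let $k_0$ be the function field of $X^{h-1}/S_{h-1}$, let $k$ be its algebraic closure, and let $x_1,\dots,x_{h-1}\in X(k)$ be the generic points. The corresponding birational map $\tau:X\dashrightarrow\p^n$ is defined over $k_0$. The group $\mathrm{Gal}(k/k_0)$ acts on the $x_i$ through the full symmetric group.

Let $I\!I_i$ be the second fundamental form at $x_i$, with values in $V/\sum_j\wh T_{x_j}X\cong k^{n+1}$. By Terracini's lemma, the hypothesis on the join says that $I\!I_i(v,\cdot)$ is injective for a general tangent vector $v$. On the exceptional divisor $E_i$ of the blow-up of $x_i$, the map $\tau$ is thus given by $v\mapsto I\!I_i(v,v)$, and its image is a hypersurface $D_i\subset\p^n$. Since $\tau$ is birational, $D_i$ and $E_i$ define the same valuation. So the $D_i$ are distinct, and being Galois conjugate they have the same degree.

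For $a\in\Z^{h-1}$ with $\sum_ia_i=0$, let $\phi_a$ be a rational function on $\p^n$ with divisor $\sum_ia_iD_i$. As $n\geq2$, none of the $E_i$ is a divisor on $X$. Hence every component of $\mathrm{div}_X(\tau^*\phi_a)$ is contracted by $\tau$. The homomorphism $a\mapsto\mathrm{div}_X(\tau^*\phi_a)$ is injective and Galois equivariant. It embeds the standard representation of $S_{h-1}$ in the permutation representation on the contracted divisors.

The standard representation is irreducible and non-trivial, of dimension $h-2$. So it occurs in the permutation representation of a single orbit, together with the trivial representation. This orbit has at least $h-1$ elements. They all have the same class $R$, because $X$ is rational and so $\Pic(X_k)=\Pic(X)$.

Finally, the first jets of the $n+1$ sections defining $\tau$ have a non-zero determinant, which is a section of $K_X+(n+1)L$. Wherever it does not vanish, $\tau$ is defined and \'etale. Therefore it vanishes on every divisor of the orbit.
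\end{proof}

\begin{Corollary}
Let $X\subset\p^{h(n+1)-1}$ be the Segre--Veronese embedding of $\p^{n_1}\times\dots\times\p^{n_s}$ of degrees $d_1,\dots,d_s$, and assume the hypotheses of Theorem \ref{mainD} on $n$, $h$ and the join. If
$$h>\max_j\{(n+1)d_j-n_j\},$$
then $\tau_{h-1}$ is not birational and $X$ is not generically identifiable.
\end{Corollary}
\begin{proof}
The class $K_X+(n+1)L$ has degree $(n+1)d_j-n_j-1$ on the $j$-th factor, and a non-zero effective divisor has positive degree on some factor. Apply Theorem \ref{mainD} and (\ref{known}).
\end{proof}

\end{document}
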